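\documentclass[aps,tightenlines,nofootinbib,prd]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\imu}{{\rm i}}
\newcommand{\tr}{\,{\rm tr}\,}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ev}{E_{\rm vac}}
\newcommand{\Ec}{E_{\rm cl}}

\begin{document}

\title{Quantum Corrections to Solitons in Models with Secondary Vacua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture that secondary vacua destabilize solitons at one-loop order in one space dimension. The proof covers any number of scalar fields and any smooth field potential with massive vacua. In the no-tadpole scheme the vacuum polarization energy is the sum of the lengths that the soliton spends in the secondary vacua, each multiplied by an explicit negative density, plus a remainder that is bounded in terms of the classical energy. This gives a necessary and sufficient criterion for destabilization. For the $\phi^8$ model we obtain the translational variance exactly and determine the leading divergence when a kink splits in two. We also show that the ratio of the vacuum polarization energies of two kinks whose topological charges have a large ratio $Q$ grows like $Q\ln Q$, and we compute the coefficient.
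\end{abstract}

\maketitle

\section{Introduction}

Scalar field theories with degenerate vacua have static solutions of finite energy in one space dimension~\cite{Ra82}. These solitons often form families with a common classical energy, and quantum effects then decide which member is preferred. The leading effect is the vacuum polarization energy (VPE), the renormalized change of the zero point energies of the fluctuations~\cite{DHN,GQW}.

The VPE need not have a minimum on such a family. In the $\phi^6$ model it decreases steadily when the kink is translated~\cite{We17}; see Ref.~\cite{Ro17} for a related force exerted by radiation. In the Shifman-Voloshin model~\cite{SV} it decreases when the two constituents of the soliton separate~\cite{AG14,WG18}. In both cases a growing region is filled by a {\it secondary} vacuum, in which the curvature of the field potential differs from that in the {\it primary} vacuum used for renormalization. It was conjectured that this mechanism destabilizes every soliton that can contain an unbounded region of secondary vacuum~\cite{WG18,We19}.

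Takyi, Matfunjwa and Weigel~\cite{TMW} confirmed the conjecture numerically for several parameter sets of the $\phi^8$ model. They also found that the VPE becomes large when a kink splits, and they saw indications that it is not proportional to the topological charge. Further numerical examples appeared in Refs.~\cite{TBA,MW25}.

The expected rate of the decrease is known. Refs.~\cite{We17,WG18} matched it numerically to the VPE per unit length of a step potential, which is the one-loop effective potential~\cite{CW,Co75}. For a single field Lozano-Mayo~\cite{LM26} recently noted that this density is negative by concavity, and used length times density as an estimate for the contribution of a plateau inside a soliton. To our knowledge the error of such estimates has not been controlled, and the conjecture has remained open. The difficulty is that the fluctuation operator has zero modes, its potential is not positive, and the soliton can change its shape along the family.

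Here we prove the conjecture together with its converse. Our main result is the uniform estimate in Eq.~(\ref{eq:main}). It rests on writing the VPE as minus the integral of a square of a Riccati matrix, and on showing that the resulting density is local. The tools have precedents: determinants from initial value problems~\cite{GY,Vi19}, squares of Riccati solutions in spectral sum rules~\cite{KS}, and the Riccati comparison principle~\cite{EH}. For equal asymptotic masses a different, nonlocal, negative definite formula for the VPE is due to Cahill, Comtet and Glauber~\cite{CCG}.

Section~\ref{sec:models} specifies the models. In section~\ref{sec:vpe} we derive the local form of the VPE, and in section~\ref{sec:solitons} we use it to prove the conjecture. Section~\ref{sec:results} contains the results for the $\phi^8$ model and for models with two fields. We conclude in section~\ref{sec:conclude}.

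\section{The Models}
\label{sec:models}

We consider $N$ real fields $\phi=(\phi_1,\ldots,\phi_N)$ with
\begin{equation}
\mathcal{L}=\tfrac12\,\partial_\mu\phi\cdot\partial^\mu\phi-U(\phi)\,,
\end{equation}
where $U\ge0$ has three continuous derivatives. We fix an arbitrarily large closed ball $\mathcal{B}$ in field space. We assume that the zeros $v_\alpha$ of $U$ in $\mathcal{B}$ have positive definite curvature matrices $\M_\alpha=U''(v_\alpha)$. There are then finitely many of these vacua.

By a soliton we mean a non-constant solution of $\phi''=\nabla U(\phi)$ with values in $\mathcal{B}$ that has finite energy and is classically stable:
\begin{equation}
\Ec=\int dx\left[\tfrac12|\phi'|^2+U(\phi)\right]<\infty\,,\qquad
H=-\frac{d^2}{dx^2}+V(x)\ge0\,,\qquad V(x)=U''(\phi(x))\,.
\label{eq:stable}
\end{equation}
All single-field kinks and all BPS solitons are stable, because for them $H=(\frac{d}{dx}+r)(-\frac{d}{dx}+r)$, where $r(x)$ is the Hessian of the superpotential.

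We write $v_L$ and $v_R$ for the vacua at negative and positive spatial infinity. As in Ref.~\cite{TMW} the no-tadpole condition is imposed at $v_L$. We call $v_\alpha$ secondary if $\M_\alpha\ne\M_L$. No ordering of the masses is required.

Our main examples are the $\phi^8$ potentials~\cite{GLL,TMW}
\begin{equation}
U_2=\lambda^2(\phi^2-a^2)^2(\phi^2+b^2)^2,\quad
U_3=\lambda^2\phi^2(\phi^2-a^2)^2(\phi^2+b^2),\quad
U_4=\lambda^2(\phi^2-a^2)^2(\phi^2-b^2)^2,
\end{equation}
with $a,b>0$, and $b>a$ for $U_4$. We label kinks by their end points and write $\M_{L,R}=m_{L,R}^2$ when $N=1$. The $(-a,a)$ kinks of $U_2$ and $U_4$ have $m_L=m_R$. The $(0,a)$ kink of $U_3$ and the $(a,b)$ kink of $U_4$ have $m_L<m_R$.

\section{Vacuum polarization energy}
\label{sec:vpe}

In this section $V$ is any continuous real symmetric matrix function with $\|V\|\le\Lambda^2$ and $H\ge0$ that tends exponentially to matrices $\M_{L,R}\ge m_*^2>0$ as $x\to\mp\infty$. We fix a unit of mass. The letter $C$ denotes positive constants that may change from line to line but depend only on $N$, $\Lambda$ and $m_*$. Inequalities between matrices refer to quadratic forms.

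\subsection{Imaginary frequencies}

For $\omega>0$ we set $K_{L,R}=\sqrt{\M_{L,R}+\omega^2}$. Let the columns of $\Psi(x)$ be a basis of the solutions of $H\eta=-\omega^2\eta$ that decay as $x\to-\infty$. With the step function $\Theta$ we define
\begin{equation}
D(\omega)=\frac{\lim_{x\to\infty}e^{-x\tr K_R}\det\Psi}{\lim_{x\to-\infty}e^{-x\tr K_L}\det\Psi}\,,\qquad
V_p=V-\M_L-(\M_R-\M_L)\Theta(x)\,.
\end{equation}
The no-tadpole VPE is
\begin{equation}
\Ev=\int_0^\infty\frac{d\omega}{2\pi}\left\{\ln\left[D\,\frac{\det K_R}{\det K_L}\right]
-\frac12\int dx\tr K_L^{-1}V_p\right\}.
\label{eq:vpe}
\end{equation}
For $\M_R=\M_L$ the function $D$ is the Jost determinant, and Eq.~(\ref{eq:vpe}) is the standard imaginary momentum formula of Refs.~\cite{GQW,WG18,MW25}.

For $N=1$ and $m_L<m_R$, Eq.~(\ref{eq:vpe}) equals the phase shift formula of Refs.~\cite{We17,TMW}. To see this, take the solution that behaves like $e^{\imu qx}$ at positive infinity, with $q^2=k^2+m_L^2-m_R^2$, and let $F(k)$ be its coefficient of $e^{\imu kx}$ at negative infinity. The function $F$ is analytic for ${\rm Im}\,k>0$, where its zeros are the bound states. On both sides of the threshold $\det S=F^*/F$, so the phase shift is $-\arg F$. At large $|k|$ we have $\ln F=\frac{\imu}{2k}\int dx\,V_p+O(k^{-2})$ for soliton backgrounds, and the first term is the Born subtraction of those references. The usual contour rotation~\cite{GQW} cancels the bound state sum and leaves
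\[
\int_0^\infty\frac{d\omega}{2\pi}\left[\ln F(\imu K_L)-\frac{1}{2K_L}\int dx\,V_p\right].
\]
The Wronskian of this solution with $\Psi$, evaluated at both ends, gives $K_LF=K_RD$, and we arrive at Eq.~(\ref{eq:vpe}). For $N>1$ and $\M_R\ne\M_L$ we take Eq.~(\ref{eq:vpe}) as the definition.

\subsection{The Riccati matrix}

A function on $(-\infty,x]$ that vanishes at $x$ can be extended by zero. Since $H\ge0$, the quadratic form of $H+\omega^2$ is strictly positive on such functions. Hence no decaying solution vanishes at any point, and
\begin{equation}
R(x,\omega)=\Psi'\Psi^{-1}\qquad{\rm solves}\qquad R'+R^2=V+\omega^2
\label{eq:ric}
\end{equation}
on the whole line. The matrix $R$ is symmetric because the Wronskians of decaying solutions vanish. The same positivity shows that solutions minimize the quadratic form at fixed boundary value $\eta_0$:
\begin{equation}
\eta_0\cdot R(x,\omega)\eta_0=\min_{\eta(x)=\eta_0}\int_{-\infty}^x dx'\left[|\eta'|^2+\eta\cdot(V+\omega^2)\eta\right].
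\label{eq:var}
\end{equation}
In particular $R$ increases with $\omega$ and with $V$.

We will use the comparison principle~\cite{EH}. If symmetric matrices obey $R_1'+R_1^2\le R_2'+R_2^2$ on an interval and $R_1\le R_2$ at its left end, then $R_1\le R_2$ throughout. Indeed, let $G'=\frac12G(R_1+R_2)$ with $G=1$ at the left end. Then $G$ is invertible and
\[
\left[G(R_2-R_1)G^T\right]'=G\left(R_2'+R_2^2-R_1'-R_1^2\right)G^T\ge0\,.
\]

Let $k$ be a constant positive matrix and $d>0$. We compare $R$ with the solution $k\coth[k(x'-x+d)]$ of the constant Riccati equation, which is infinite at $x'=x-d$. We then do the same after reversing the signs of $R$ and of the coordinate. This gives
\begin{equation}
\begin{aligned}
R(x)&\le k\coth(kd)&&{\rm if}\quad V+\omega^2\le k^2\ \ {\rm on}\ [x-d,x]\,,\\
R(x)&\ge-k\coth(kd)&&{\rm if}\quad V+\omega^2\le k^2\ \ {\rm on}\ [x,x+d]\,.
\end{aligned}
\label{eq:coth}
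\end{equation}
The limit $d\to\infty$ yields $\|R\|\le\sqrt{\omega^2+\Lambda^2}$, and Eq.~(\ref{eq:var}) yields $R\ge\sqrt{\omega^2-\Lambda^2}$ for $\omega>\Lambda$. Therefore
\begin{equation}
\|R(x,\omega)-K_L\|\le\frac{C}{1+\omega}\qquad\mbox{for all $x$ and all $\omega>0$.}
\label{eq:apriori}
\end{equation}
This bound is insensitive to zero modes of $H$.

\subsection{A local density}

We define
\begin{equation}
g(R)=\tr\left[(R-K_L)K_L^{-1}(R-K_L)\right]\ge0\,,\qquad
\mathcal{E}(x)=-\frac1{4\pi}\int_0^\infty d\omega\,g\big(R(x,\omega)\big)\,.
\label{eq:dens}
\end{equation}
By Eq.~(\ref{eq:apriori}), $-C\le\mathcal{E}(x)\le0$. The corresponding density for a constant matrix $0\le\M\le\Lambda^2$, with $K=\sqrt{\M+\omega^2}$, is
\begin{equation}
\epsilon(\M)=-\frac1{4\pi}\int_0^\infty d\omega\,g(K)
=-\frac1{8\pi}\tr\left[\M\left(\ln\M-\ln\M_L\right)-\M+\M_L\right].
\label{eq:eps}
\end{equation}
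The second form follows from $g(K)=\tr[(\M-\M_L)K_L^{-1}-2K+2K_L]$ by integrating each term up to a common cutoff. It is the one-loop effective potential, and it has the form of a quantum relative entropy of the two curvature matrices. The first form shows that $\epsilon(\M)<0$ unless $\M=\M_L$, whether or not these matrices commute.

We now show that $\mathcal{E}(x)$ is close to $\epsilon(\M)$ whenever
\begin{equation}
\|V-\M\|\le\delta\quad{\rm on}\quad[x-d,x+d]
\label{eq:near}
\end{equation}
with small $\delta$ and large $d$, regardless of the shape of $V$ elsewhere. Since $K$ also obeys Eq.~(\ref{eq:apriori}),
\begin{equation}
|g(R)-g(K)|\le C\,\frac{\|R-K\|}{(1+\omega)^2}\,,
\label{eq:lip}
\end{equation}
so it suffices to bound $R-K$. We introduce
\[
k_\pm=\sqrt{\M+\omega^2\pm\delta}\,,\qquad h=\sqrt{\M+\delta}\,\coth\left(d\sqrt{\M+\delta}\right).
\]
These matrices are functions of $\M$, so inequalities among them can be checked one eigenvalue at a time.

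Because $R$ increases with $\omega$, we may take $\omega\to0$ on the right-hand side of the lower bound in Eq.~(\ref{eq:coth}). Thus
\begin{equation}
-h\le R(x)\le k_+\coth(k_+d)\qquad{\rm and}\qquad R(x-d)\ge-h\,.
\label{eq:rough}
\end{equation}
If $k_->h$, the solution of $\rho'+\rho^2=k_-^2$ with $\rho(x-d)=-h$ is regular and obeys
\[
k_--\rho(x)=\frac{k_-(k_-+h)\left[1-\tanh(k_-d)\right]}{k_--h\tanh(k_-d)}\,.
\]
The comparison principle then gives
\begin{equation}
R(x)\ge k_--\frac{4k_-^2\,e^{-2k_-d}}{k_--h}\,.
\label{eq:fine}
\end{equation}

{\it Massive case, $\M\ge m_*^2$.} Let $\sigma=\delta+e^{-m_*d}$. As $\mathcal{E}$ and $\epsilon$ are bounded, we may assume that $\sigma$ is small and $d\ge1$. Then $h\le\sqrt\M+C\sigma$, so there is a constant $C_1$ such that $k_--h\ge\sigma$ for $\omega^2\ge C_1\sigma$. For these frequencies $k_\pm\ge m_*$, $\|k_\pm-K\|\le C\sigma$ and $k_\pm^2e^{-2k_\pm d}\le Ce^{-2m_*d}\le C\sigma^2$. Eqs.~(\ref{eq:rough}) and~(\ref{eq:fine}) imply
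\begin{equation}
\|R-K\|\le C\sigma\qquad{\rm for}\quad\omega^2\ge C_1\sigma\,.
\label{eq:RK}
\end{equation}
For smaller frequencies $\|R-K\|\le C$. Integrating Eq.~(\ref{eq:lip}) we obtain
\begin{equation}
|\mathcal{E}(x)-\epsilon(\M)|\le\frac1{4\pi}\int_0^\infty d\omega\,|g(R)-g(K)|\le C\sqrt{\delta+e^{-m_*d}}\,.
\label{eq:massive}
\end{equation}

{\it Massless case, $\M=0$.} Let $s=\sqrt\delta+1/d$. From $z\coth z\le1+z$ and Eq.~(\ref{eq:rough}) we get $h\le s$ and $-s\le R\le\omega+s$. Hence $\|R-\omega\|\le5s$ for $\omega\le4s$. For $\omega\ge4s$ we have $\omega d\ge4$, $|k_\pm-\omega|\le\delta/\omega$ and $k_--h\ge\omega/2$. Eqs.~(\ref{eq:rough}) and~(\ref{eq:fine}) now give $\|R-\omega\|\le\delta/\omega+C\omega e^{-\omega d}\le Cs^2/\omega$. With Eq.~(\ref{eq:lip}) this yields
\begin{equation}
|\mathcal{E}(x)-\epsilon(0)|\le Cs^2\ln(2+1/s)\,.
\label{eq:massless}
\end{equation}

\subsection{The VPE as an integral of the density}

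By Eq.~(\ref{eq:RK}), $R$ tends exponentially to $K_{L,R}$ as $x\to\mp\infty$ at fixed $\omega$. Since $(\ln|\det\Psi|)'=\tr R$, the limits that define $D$ exist and
\[
\ln D=\int dx\tr\left[R-K_L-(K_R-K_L)\Theta(x)\right].
\]
We expand $R^2$ about $K_L$ in Eq.~(\ref{eq:ric}), multiply by $\frac12K_L^{-1}$ and take the trace:
\begin{equation}
\tfrac12\tr K_L^{-1}(V-\M_L)=\tr(R-K_L)+\tfrac12g(R)+\tfrac12\left(\tr K_L^{-1}R\right)'.
\end{equation}
The same identity holds for the constants $V=\M_R$ and $R=K_R$. We subtract $\Theta(x)$ times that version and integrate over $x$ and $\omega$. The double integral converges absolutely by Eq.~(\ref{eq:massive}), so Eq.~(\ref{eq:vpe}) becomes
\begin{equation}
\Ev=\int dx\left[\mathcal{E}(x)-\epsilon(\M_R)\Theta(x)\right]+c_{LR}\,,
\label{eq:local}
\end{equation}
where
\[
c_{LR}=\int_0^\infty\frac{d\omega}{2\pi}\left[\ln\frac{\det K_R}{\det K_L}-\frac12\tr K_L^{-1}(K_R-K_L)\right].
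\]
This finite constant depends only on $\M_L$ and $\M_R$. When they are equal, Eq.~(\ref{eq:local}) reduces to $\Ev=\int dx\,\mathcal{E}\le0$.

\section{Solitons and secondary vacua}
\label{sec:solitons}

We next show that every soliton consists of a bounded number of plateaus joined by walls of bounded total width. In this section the constants $C,c>0$ depend only on $U$, on $\mathcal{B}$ and on the following choice of a radius $r_0$.

We choose $r_0,\gamma>0$ such that the closed balls of radius $2r_0$ about the $v_\alpha$ are disjoint and $U''\ge\gamma^2$ on them. We set
\[
I_\alpha=\{x:|\phi(x)-v_\alpha|<r_0\}\,,\qquad T=\mathbb{R}\setminus\bigcup_\alpha I_\alpha\,,
\]
and call the components of the $I_\alpha$ plateaus. On the part of $\mathcal{B}$ outside the open balls of radius $r_0$ the potential has a minimum $U_0>0$. The length of $T$ is therefore at most $\Ec/U_0$.

While the soliton is within $2r_0$ of $v_\alpha$, the function $f=|\phi-v_\alpha|^2$ obeys
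\begin{equation}
f''=2|\phi'|^2+2(\phi-v_\alpha)\cdot\nabla U\ge2\gamma^2f\,.
\label{eq:convex}
\end{equation}
At a finite right end of a plateau $f=r_0^2$ and $f'\ge0$. Hence $f$ goes on to reach $4r_0^2$ before another plateau begins. This crossing costs the energy $\int dx\,|\phi'|\sqrt{2U}\ge r_0\sqrt{2U_0}$ or more, so there are at most $1+\Ec/(r_0\sqrt{2U_0})$ plateaus. The first and the last are half-lines, because $T$ has finite length.

On a plateau $(x_-,x_+)$, Eq.~(\ref{eq:convex}) and the maximum principle give
\begin{equation}
f(x)\le r_0^2\left[e^{-\sqrt2\gamma(x-x_-)}+e^{-\sqrt2\gamma(x_+-x)}\right],
\label{eq:decay}
\end{equation}
where the term for an infinite end point is absent. Thus $V$ meets the assumptions of section~\ref{sec:vpe}, with $m_*=\gamma$ and $\Lambda^2=\max_{\mathcal{B}}\|U''\|$. Moreover, for $x\in I_\alpha$ the condition~(\ref{eq:near}) holds with $\M=\M_\alpha$, $d=\frac12{\rm dist}(x,T)$ and $\delta=Ce^{-cd}$. Eq.~(\ref{eq:massive}) then gives
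\[
|\mathcal{E}(x)-\epsilon(\M_\alpha)|\le Ce^{-c\,{\rm dist}(x,T)}\qquad{\rm for}\quad x\in I_\alpha\,.
\]
Replacing $\mathcal{E}$ by $\epsilon(\M_\alpha)$ in Eq.~(\ref{eq:local}) costs at most $C$ per plateau, whatever its length. Dropping $\mathcal{E}$ on $T$ costs at most $C\Ec$, and $|c_{LR}|\le C$. We have proved the following.

\medskip
\noindent{\bf Theorem.} {\it There is a constant $C$, independent of the soliton, such that every soliton obeys
\begin{equation}
\left|\,\Ev+\frac1{8\pi}\sum_{\alpha\ {\rm secondary}}L_\alpha\tr\left[\M_\alpha\left(\ln\M_\alpha-\ln\M_L\right)-\M_\alpha+\M_L\right]\right|\le C\,(1+\Ec)\,.
\label{eq:main}
\end{equation}
Every trace in the sum is strictly positive. For $v_\alpha\ne v_R$, $L_\alpha$ is the length of $I_\alpha$. If $v_R$ is secondary, its length is counted from the origin: $L_R=\int dx\,[\mathbf{1}_{I_R}(x)-\Theta(x)]$.}
\medskip

The question of destabilization is now settled in two cases.
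\begin{enumerate}
\item[(i)] Suppose that $\M_R=\M_L$. Then all $L_\alpha\ge0$. In any family with bounded classical energy the VPE is unbounded from below {\it if and only if} the total length of secondary vacuum is unbounded.
\item[(ii)] Suppose that $\M_R\ne\M_L$. The density $\mathcal{E}$ moves rigidly with the soliton. For the profile $\phi(x-x_0)$, Eq.~(\ref{eq:local}) therefore gives exactly
\begin{equation}
\Ev(x_0)=\Ev(0)+|\epsilon(\M_R)|\,x_0\,.
\label{eq:shift}
\end{equation}
Translations alone drive the VPE to negative infinity.
\end{enumerate}
This proves the conjecture of Refs.~\cite{WG18,We19}. It also shows that, under the assumptions of section~\ref{sec:models}, no other mechanism can make the VPE unbounded at bounded classical energy. Secondary vacua that the solitons do not approach are harmless, as Ref.~\cite{TMW} observed for $U_4$. It is irrelevant whether a secondary vacuum is heavier or lighter than the primary one. It destabilizes even if $\M_\alpha$ and $\M_L$ differ only in their eigenvectors.

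The same argument covers other renormalization schemes. By Eq.~(\ref{eq:decay}), a smooth finite counterterm $\delta U(\phi)$ with $\delta U(v_L)=0$ adds $\sum_{\alpha\ne L}\delta U(v_\alpha)L_\alpha+O(1+\Ec)$. It merely shifts the rates to $\epsilon(\M_\alpha)+\delta U(v_\alpha)$.

For example, normal ordering a single field at the mass $\bar m$ instead of $m_L$ corresponds to $\delta U=\zeta\,(U''-m_L^2)$ with $\zeta=\frac1{8\pi}\ln(\bar m^2/m_L^2)$~\cite{Co75}. The rate for $v_R$ vanishes precisely when
\begin{equation}
\ln\bar m^2=\frac{m_R^2\ln m_R^2-m_L^2\ln m_L^2}{m_R^2-m_L^2}-1\,.
\label{eq:mbar}
\end{equation}
Ref.~\cite{TMW} discarded such counterterms because $\int dx\,(V-m_L^2)$ diverges. For the choice~(\ref{eq:mbar}), however, this divergence cancels the bulk term that is subtracted in Eq.~(\ref{eq:local}). The integral $\int dx\,[\mathcal{E}+\zeta(V-m_L^2)]$ converges without subtraction and does not depend on $x_0$. The instability thus expresses that the no-tadpole scheme lifts the degeneracy of the vacua. For the $\phi^6$ kink the idea of removing the $x_0$ dependence by renormalization goes back to Ref.~\cite{LO81}.

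\section{Analytical Results}
\label{sec:results}

We now return to the no-tadpole scheme and treat specific models. All numbers below are either values of closed formulas or taken from the cited tables.

\subsection{Unequal curvatures: $U_3$ and $U_4$}

For a single field Eq.~(\ref{eq:shift}) reads
\begin{equation}
\frac{d\Ev}{dx_0}=\frac1{8\pi}\left[m_R^2\ln\frac{m_R^2}{m_L^2}-m_R^2+m_L^2\right].
\label{eq:slope}
\end{equation}
This holds for all $x_0$ and all model parameters. Table~\ref{t1} compares it with the published data. The one visible discrepancy is in the last row, where the variation of the VPE is smallest. The three central entries of the corresponding table in Ref.~\cite{TMW} give the slope $0.022$.

\begin{table}[h]
\begin{tabular}{l|cc|c|c}
kink & $m_L$ & $m_R$ & Eq.~(\ref{eq:slope}) & published data\\ \hline
$\phi^6$ & 1 & 2 & 0.1013 & 0.101~\cite{We17}\\
$U_3$, $(0,a)$ & 0.7955 & 1.9887 & 0.156 & 0.155~\cite{TMW}\\
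$U_4$, $(a,b)$ & 1.793 & 6.692 & 3.039 & 3.035~\cite{TMW}\\
$U_4$, $(a,b)$ & 2 & 2.5 & 0.0215 & 0.025~\cite{TMW}
\end{tabular}
\caption{\label{t1}Exact slope of the VPE and slope between the outermost published data points.}
\end{table}

\subsection{Splitting of the kink: $U_2$}

Here and in the next subsection we use $u=\sqrt2\lambda a^3$ as the unit of mass and write $y=\phi/a$, $\beta=b/a$ and $m=m_L$. The kinks solve $y'=P(y)$ with a polynomial $P$, and $V=P_y^2+PP_{yy}$. All constants are independent of $\beta$.

For $U_2$ with $\beta\le1$ we have $P=(1-y^2)(y^2+\beta^2)$ and $m=2(1+\beta^2)$. As $\beta\to0$ a massless plateau forms at $y=0$. With $X=\pi/(\beta m)$, the profile centered at the origin obeys
\begin{equation}
m\,(X-|x|)=\frac2\beta\arctan\frac{\beta}{|y|}-\ln\frac{1+|y|}{1-|y|}\,.
\label{eq:prof}
\end{equation}
The right-hand side is at most $\min(2/|y|,\pi/\beta)$. For $|x|<X$ this implies
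\[
|V|\le C(y^2+\beta^2)\le\frac{C}{(X-|x|)^2}\,.
\]
Hence Eq.~(\ref{eq:massless}) applies with $d=(X-|x|)/2$ and $s\le C/d$. Its right-hand side is integrable over $d\ge1$.

For $|x|>X$, Eq.~(\ref{eq:prof}) gives $1-|y|\le2e^{-m(|x|-X)}$. There Eq.~(\ref{eq:massive}) applies with $\M=m^2$ and shows that $\mathcal{E}$ decays exponentially. Near $|x|=X$ we use that $\mathcal{E}$ is bounded. Altogether $\Ev=2X\epsilon(0)+O(1)$ with $\epsilon(0)=-m^2/8\pi$. Restoring units,
\begin{equation}
\Ev=-\frac{m\,a}{4b}+O(u)\qquad{\rm as}\quad b\to0\,.
\label{eq:split}
\end{equation}
For $\lambda=1$, $a=\frac45$ and $b=0.1$, $0.07$, $0.05$ the leading term is $-2.94$, $-4.17$, $-5.82$. The values in Ref.~\cite{TMW} are $-3.16$, $-4.34$, $-5.95$.

\subsection{Dependence on the topological charge: $U_4$}

The charges of the $(-a,a)$ and $(a,b)$ kinks have the ratio $Q=2/(\beta-1)$. We consider $Q\to\infty$, where $m=2(\beta^2-1)=4(\beta+1)/Q$ tends to zero.

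\subsubsection{The $(-a,a)$ kink}

With $w=1-y^2$ and $\nu=m/2\le1$ we have $P=w(w+\nu)$. The function $r=P_y$ tends to $\pm m$ as $x\to\mp\infty$, and $V=r^2+r'$. We remove the zero mode by passing to the partner potential $\hat V=r^2-r'$, a familiar device for kink masses~\cite{AGP}.

Let $K=\sqrt{m^2+\omega^2}$. The solutions are related by $\Psi=\hat\Psi'+r\hat\Psi$, so that $D=\hat D\,(K-m)/(K+m)$. Furthermore $\int dx\,(V-\hat V)=-4m$. Hence
\begin{equation}
\Ev[V]-\Ev[\hat V]=\int_0^\infty\frac{d\omega}{2\pi}\left[\ln\frac{K-m}{K+m}+\frac{2m}K\right]=-\frac m\pi\,.
\label{eq:darboux}
\end{equation}
Inserting $P$ into $W=\hat V-m^2=P_y^2-PP_{yy}-m^2$ gives
\[
W=2w\left[w(4-2w-\nu)+\nu(4-\nu)\right]=P\left[8-4w+2\nu-\frac{4\nu^2}{w+\nu}\right].
\]
Therefore $0\le W\le8y'$ and $\int dx\,W=\frac{32}3+O(m)$. We take $y(0)=0$. From $y'\ge(1-|y|)^2$ we get $1-|y|\le1/(1+|x|)$. The integral of $W$ over $x>\ell$, or over $x<-\ell$, is thus at most $8/\ell$.

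Let $\hat R$ be the Riccati solution for $\hat V$. The function $Y=\hat R-K$ is non-negative by Eq.~(\ref{eq:var}). It vanishes at spatial infinity and solves
\begin{equation}
Y'+2KY+Y^2=W\,.
\label{eq:Y}
\end{equation}
Eqs.~(\ref{eq:local}) and~(\ref{eq:Y}) give
\begin{equation}
\Ev[\hat V]=-\frac1{4\pi}\int_0^\infty\frac{d\omega}K\int dx\,Y^2\,,\qquad
\int dx\,Y^2=\int dx\,W-2K\int dx\,Y\le16\,.
\label{eq:Y2}
\end{equation}
Multiplying Eq.~(\ref{eq:Y}) by $Y$ and integrating shows that $2K\|Y\|_2\le\|W\|_2\le C$. The frequencies $\omega\ge1$ therefore contribute $O(1)$.

For $\omega\le1$ we set $\ell=1/K$. By Eq.~(\ref{eq:Y2}) there is a point $\ell'\in[\ell,2\ell]$ with $Y(\ell')\le4/\sqrt\ell$. We integrate Eq.~(\ref{eq:Y}) over the two outer regions and use the Cauchy-Schwarz inequality in between:
\[
2K\int_{-\infty}^{-\ell}dx\,Y\le\frac8\ell\,,\qquad
\int_{-\ell}^{\ell'}dx\,Y\le4\sqrt{3\ell}\,,\qquad
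2K\int_{\ell'}^\infty dx\,Y\le\frac4{\sqrt\ell}+\frac8\ell\,.
\]
So $\int dx\,Y\le C/\sqrt K\le C/\sqrt\omega$, which is integrable in $\omega$. Up to $O(1)$, only the term $\int dx\,W$ survives in Eq.~(\ref{eq:Y2}). With $\int_0^1d\omega/K=\ln Q+O(1)$ and Eq.~(\ref{eq:darboux}) we find
\begin{equation}
\Ev^{(-a,a)}=-\frac{8u}{3\pi}\ln Q+O(u)\,.
\label{eq:log}
\end{equation}

\subsubsection{The $(a,b)$ kink}

We now measure lengths in units of $1/m$. The variable $\xi=(y-1)/(\beta-1)$ solves
\[
\xi'=\xi(1-\xi)\,\frac{(y+1)(y+\beta)}{2(\beta+1)}\,,
\]
and we center the kink by $\xi(0)=\frac12$. As $\beta\to1$ the last factor tends to one. Then $V$ converges uniformly to the fluctuation potential of the $\phi^4$ kink, with uniformly exponential tails.

By Eq.~(\ref{eq:var}), a change of $V$ by at most $\delta$ keeps $R$ between its values at $\omega^2\pm\delta$. So $R$ converges pointwise. Eqs.~(\ref{eq:apriori}), (\ref{eq:lip}) and~(\ref{eq:RK}) provide an integrable majorant in Eq.~(\ref{eq:local}), and $c_{LR}\to0$. Hence the VPE converges to the $\phi^4$ value~\cite{DHN},
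\begin{equation}
\frac{\Ev^{(a,b)}}{m}\longrightarrow\frac1{4\sqrt3}-\frac3{2\pi}\,.
\end{equation}
Combining this with Eq.~(\ref{eq:log}) and $mQ\to8u$, we obtain
\begin{equation}
\frac{\Ev^{(-a,a)}}{\Ev^{(a,b)}}=\frac{4\,Q\ln Q}{18-\sqrt3\,\pi}\,\big[1+o(1)\big]\,.
\label{eq:ratio}
\end{equation}

In Ref.~\cite{TMW} the translational variance prevented a firm conclusion on this ratio. According to Eq.~(\ref{eq:slope}), a displacement changes $\Ev^{(a,b)}/m$ only by $O(m|x_0|/Q^2)$. Eq.~(\ref{eq:ratio}) therefore holds for every choice of the center with $m|x_0|=o(Q^2)$, and the VPE is not proportional to the charge. Neither is the classical mass. The ratio of the masses is $\frac14Q^3(5\beta^2-1)/(1+3\beta+\beta^2)$, which grows like $Q^3/5$.\footnote{This ratio follows from the mass formulas listed in Ref.~\cite{TMW}. At $Q=8$ it is about $138$, rather than the value $8.44$ quoted there.}

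\subsection{Models with two fields}

The Shifman-Voloshin solitons solve $\phi'=1-\phi^2-\frac\mu2\chi^2$ and $\chi'=-\mu\phi\chi$ with $\phi(0)=0$ and $\chi(0)=\tilde a\sqrt{2/\mu}$. They have the same classical energy for all $0\le\tilde a<1$. The primary masses are $m_1=2$ and $m_2=\mu$. The secondary vacuum $(0,\sqrt{2/\mu})$ has the curvature matrix $M^2\mathbf{1}$ with $M^2=2\mu$.

At that vacuum the linearized first order equations have the eigenvalues $\pm M$. The initial displacement is proportional to $1-\tilde a$ and has components of equal size along both eigenvectors. The plateau therefore has the length $L=-\frac2M\ln(1-\tilde a)+O(1)$. Nonlinear terms only affect the $O(1)$, since by Eq.~(\ref{eq:decay}) the displacement has a bounded integral over the plateau. The theorem gives
\begin{equation}
\Ev=E_1\ln(1-\tilde a)+O(1)\,,\qquad
E_1=\frac1{4\pi M}\left[m_1^2+m_2^2-2M^2+2M^2\ln\frac{M^2}{m_1m_2}\right].
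\label{eq:E1}
\end{equation}
In this model the logarithm in $E_1$ vanishes, so the coefficient that was fitted in Ref.~\cite{WG18} is
\begin{equation}
E_1=\frac{(\mu-2)^2}{4\pi\sqrt{2\mu}}\,.
\end{equation}
For $\mu=0.5$, $1$, $4$ the VPE drops by $E_1\ln10=0.412$, $0.130$, $0.259$ per decade of $1-\tilde a$. The last two rows of Table~II in Ref.~\cite{WG18} differ by these same amounts.

Model A of Ref.~\cite{MW25} with $\mu_1>\frac12$ has the same structure, with $m_1^2=4\mu_2$, $m_2^2=\mu_1^2/\mu_2$ and $M^2=2\mu_1-1$. For $\mu_2=0.4$ and $\mu_1=0.6$, $1.6$, Eq.~(\ref{eq:E1}) gives $0.567$ and $0.241$ per decade. Both agree with Table~II of that paper.

\section{Conclusion}
\label{sec:conclude}

We have written the one-loop energy of a classically stable soliton as the integral of a bounded, non-positive density. Classical stability alone forces this density to approach the effective potential on every long plateau, even when there are zero modes. The resulting estimate~(\ref{eq:main}) proves, for any number of fields, that unbounded regions of secondary vacuum destabilize solitons in the no-tadpole scheme. It also proves that nothing else does so at bounded classical energy.

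For the $\phi^8$ model, Eqs.~(\ref{eq:slope}), (\ref{eq:split}) and~(\ref{eq:ratio}) replace the three numerical observations of Ref.~\cite{TMW} by one exact and two asymptotic laws with explicit coefficients.

Our results are restricted to one-loop order, canonical kinetic terms and solitons that stay in a bounded region of field space. Higher orders, which Ref.~\cite{LM26} studied numerically in a related model, and domain walls in more dimensions are not covered.

\begin{thebibliography}{99}
\bibitem{Ra82} R.~Rajaraman, {\it Solitons and Instantons} (North Holland, 1982).
\bibitem{DHN} R.~F.~Dashen, B.~Hasslacher, A.~Neveu, Phys.\ Rev.\ D {\bf 10}, 4130 (1974).
\bibitem{GQW} N.~Graham, M.~Quandt, H.~Weigel, Lect.\ Notes Phys.\ {\bf 777}, 1 (2009).
\bibitem{We17} H.~Weigel, Phys.\ Lett.\ B {\bf 766}, 65 (2017), arXiv:1612.08641; see also arXiv:1706.02657.
\bibitem{Ro17} T.~Roma\'nczukiewicz, arXiv:1706.05192.
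\bibitem{SV} M.~A.~Shifman, M.~B.~Voloshin, Phys.\ Rev.\ D {\bf 57}, 2590 (1998).
\bibitem{AG14} A.~Alonso-Izquierdo, J.~Mateos Guilarte, JHEP {\bf 01}, 125 (2014), arXiv:1307.0740.
\bibitem{WG18} H.~Weigel, N.~Graham, arXiv:1806.07584.
\bibitem{We19} H.~Weigel, arXiv:1907.10942.
\bibitem{TMW} I.~Takyi, M.~K.~Matfunjwa, H.~Weigel, arXiv:2010.07182.
\bibitem{TBA} I.~Takyi, B.~Barnes, J.~Ackora-Prah, arXiv:2012.12343.
\bibitem{MW25} W.~J.~Meyer, H.~Weigel, arXiv:2506.05006.
\bibitem{CW} S.~Coleman, E.~Weinberg, Phys.\ Rev.\ D {\bf 7}, 1888 (1973).
\bibitem{Co75} S.~Coleman, Phys.\ Rev.\ D {\bf 11}, 2088 (1975).
\bibitem{LM26} J.~Lozano-Mayo, arXiv:2609.24861.
\bibitem{GY} I.~M.~Gel'fand, A.~M.~Yaglom, J.\ Math.\ Phys.\ {\bf 1}, 48 (1960).
\bibitem{Vi19} P.~Virtanen, arXiv:1904.02388.
\bibitem{KS} R.~Killip, B.~Simon, Ann.\ Math.\ {\bf 170}, 739 (2009).
\bibitem{EH} J.-H.~Eschenburg, E.~Heintze, Manuscripta Math.\ {\bf 68}, 209 (1990).
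\bibitem{CCG} K.~Cahill, A.~Comtet, R.~J.~Glauber, Phys.\ Lett.\ B {\bf 64}, 283 (1976).
\bibitem{GLL} V.~A.~Gani, V.~Lensky, M.~A.~Lizunova, JHEP {\bf 08}, 147 (2015).
\bibitem{LO81} M.~A.~Lohe, D.~M.~O'Brien, Phys.\ Rev.\ D {\bf 23}, 1771 (1981).
\bibitem{AGP} A.~Alonso-Izquierdo, J.~Mateos Guilarte, M.~S.~Plyushchay, arXiv:1212.0818.
\end{thebibliography}

\end{document}
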